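\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact scaling function of the error threshold transition in finite populations and asymptotics beyond the critical region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\large{\bf Abstract}}

\bigskip

We determine the lifetime $\tau$ of the master string in the finite population quasispecies model with a single sharp peak. Let $N$ be the population size, $a$ the selective advantage and $Q$ the probability of exact replication, and put $M=[N/(a-1)]^{1/2}$ and $z=(Qa-1)M$. We prove that $\tau=M[1+O(1/M)]/\mu(z)$ for bounded $z$, where $\mu(z)$ is the lowest eigenvalue of an explicit differential operator that does not involve $a$. This establishes the scaling assumption of Campos and Fontanari and identifies its scaling function. More generally, we obtain a formula whose relative error tends to zero uniformly for $0<Qa\le 1+\epsilon_0$, with $\epsilon_0>0$ independent of $N$. It shows that one-variable scaling breaks down at $Q-1/a\sim N^{-1/3}$ unless $a=19/13$, gives the corrections to the exponent to all orders, and yields the prefactor of the exponentially long lifetime at fixed $Q$ in that range.

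\bigskip

{\bf Short Title:} exact scaling at the error threshold

\newpage

In Eigen's theory of molecular evolution \cite{Eigen}, a molecule that replicates faster than its mutants is maintained only if it is copied accurately enough. In a finite population even this does not suffice, because sampling noise eventually removes every copy. The relevant question, for instance for molecules enclosed in a small compartment, is then how long the information survives, and how this time changes from a few generations to an exponentially large number as the error threshold is crossed.

The standard setting is the single-sharp-peak landscape, where a master string has replication rate $a>1$ and all other strings have rate $1$. A string is copied without error with probability $Q$, and the threshold of the infinite population is $Q_c=1/a$. For infinitely long strings there are no back mutations. If a population of $N$ strings contains $n$ masters, selection followed by mutation produces $n'$ masters in the next generation with probability
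\begin{equation}\label{chain}
T(n',n)=\binom{N}{n'}F^{n'}(1-F)^{N-n'},\qquad F=\frac{Qan}{N+(a-1)n}.
\end{equation}
This is a Wright--Fisher chain absorbed at $n=0$. The lifetime of the master string is $\tau=-1/\ln\lambda_1$, where $\lambda_1$ is the Perron eigenvalue of $T$ restricted to $\{1,\dots,N\}$.

Nowak and Schuster \cite{Nowak} found a threshold shift of order $N^{-1/2}$ in a birth and death model. For the chain (\ref{chain}), Campos and Fontanari \cite{CF} inferred from a numerical data collapse that
\begin{equation}\label{ansatz}
\tau= N^{1/2}f_a\big[(Q-Q_c)N^{1/2}\big],
\end{equation}
with an undetermined function $f_a$. Cerf \cite{Cerf} proved that the persistence time of the Wright--Fisher model grows as $e^{N\psi+o(N)}$ at fixed $Q>Q_c$, with $\psi$ given by a variational problem (see also \cite{Faure}), and Br\"autigam and Smerlak \cite{BS} gave an estimate based on a diffusion approximation. More is known for birth and death chains. Berger \cite{Berger} obtained the logarithm of the persistence time in the Moran model with an error term that is logarithmic in $N$ for long strings. For the logistic process the critical window, its diffusion limit and all the limit laws of the extinction time are known \cite{Nasell,DL,Foxall}, and sharp eigenvalue asymptotics are available for more general rates \cite{CCM,Hou}. These sharp estimates rest on reversibility or on explicit formulas for chains with unit jumps. Neither tool is available for (\ref{chain}), and we know of no earlier proof of (\ref{ansatz}) or of a prefactor above the threshold.

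In this paper we determine $\tau$ up to a factor that tends to one, from $Q=0$ through the critical region and up to a fixed distance above it. The results for the three overlapping regimes are Eqs.\ (\ref{resI}), (\ref{resII}) and (\ref{resIII}), and they combine into the uniform formula (\ref{main}). The main tool above the threshold is an exact duality of (\ref{chain}) with a second chain. It allows us to turn a WKB calculation, of the type used in \cite{Assaf} for continuous time, into a proof.

We use the variables
\begin{equation}
b=a-1,\quad R=Qa=1+\epsilon,\quad M=\sqrt{N/b},\quad z=\epsilon M,\quad \kappa=1-\lambda_1 ,
\end{equation}
so that $NF=Rn/(1+n/M^2)$. We fix $a_0>1$ and assume that $a\ge a_0$, $0<Q<1$ and $M\ge M_0$. The positive constants $M_0$ (large), $\epsilon_0$ (small), $c$, $C$ and those implied by $O(\cdot)$ depend only on $a_0$, except that the error in an expansion to order $j$ may depend on $j$. In particular, $a$ may grow with $N$. Let $Pv(n)=\sum_{n'}T(n',n)v(n')$, and let $\langle\cdot\rangle$ denote the average over the quasi-stationary distribution, that is, the normalized Perron vector on $\{1,\dots,N\}$. In one generation this distribution loses a fraction $\kappa$ of its mass to $0$. Hence, for every function $v$,
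\begin{equation}\label{flux}
\langle Pv-v\rangle=\kappa\,[\,v(0)-\langle v\rangle\,].
\end{equation}
All our estimates come from suitable choices of $v$ in this identity.

It is convenient to begin with the nearly deterministic regime $z\le-3$. The choice $v=n$ gives $\lambda_1\le R/(1+M^{-2})$. For a lower bound let $w=n-s\,n(n-1)$ with $s=2/(M^2|\epsilon|)$, and put $\delta=R/M^2+sR^2\le 3R|\epsilon|/z^2$. Since $NF\ge Rn-Rn^2/M^2$ and $P[n(n-1)]\le R^2n^2$, we have
\[
Pw\ge (R-\delta)n-\delta\, n(n-1)\ge(R-\delta)w .
\]
The last step requires $\delta\le s(R-\delta)$, which is equivalent to $s\delta\le R/M^2$ and holds for $z^2\ge6$. The positive part of $w$ satisfies the same inequality, so (\ref{flux}) gives $\lambda_1\ge R-\delta$. As $|\epsilon|\le|\ln R|$, we obtain
\begin{equation}\label{resI}
\tau=-\frac{1+O(z^{-2})}{\ln R}\qquad (z\le-3).
\end{equation}
The two bounds also show that at fixed $Q<Q_c$ the finite-size correction is exactly of order $1/N$, rather than exponentially small as expected in \cite{CF}.

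We turn to the critical region, where the scaling function comes from the generator of the logistic Feller diffusion,
\begin{equation}
{\cal D}_z=\frac y2\frac{d^2}{dy^2}+y(z-y)\frac{d}{dy},\qquad y>0,
\end{equation}
absorbed at $0$. We use the following facts from \cite{Cattiaux}. The lowest eigenvalue of $-{\cal D}_z$,
\begin{equation}\label{mu}
\mu(z)=\min_{\varphi(0)=0}\;
\frac{\frac12\int_0^\infty\varphi'(y)^2\,e^{2zy-y^2}dy}{\int_0^\infty\varphi(y)^2\,y^{-1}e^{2zy-y^2}dy},
\end{equation}
is simple and positive, and has a positive eigenfunction $\phi$. The function $\rho(y)\propto\phi(y)y^{-1}e^{2zy-y^2}$ can be normalized to a probability density, which is quasi-stationary with decay rate $\mu(z)$.

We need bounds on the derivatives of $\phi$. The expression ${\cal D}_ze^{-2yw}=2yw(y+w-z)e^{-2yw}$ is symmetric in $y$ and $w$, which is the known self-duality of this diffusion \cite{HW}. Together with quasi-stationarity, it shows that the right side of
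\begin{equation}\label{bern}
\phi(y)=\int_0^\infty(1-e^{-2yw})\rho(w)\,dw
\end{equation}
solves the eigenvalue equation. Solutions that vanish at $0$ are proportional to each other, so (\ref{bern}) holds for a suitable normalization of $\phi$. Thus $\phi$ is increasing and concave, and $|\phi^{(j)}|$ decreases for every $j\ge1$.

Put $Z=1+|z|$ and assume $Z^5\le M$. From now on $\phi$ is the eigenfunction for a nearby parameter $z'$, with $|z'-z|\le1$. By (\ref{bern}), the ratio $|\phi^{(j+1)}/\phi^{(j)}|$ is twice the mean of $w$ for the weight $w^j[\phi(w)/w]\,e^{2(z'-y)w-w^2}$. Dropping the decreasing factor $\phi(w)/w$ increases this mean. Integration by parts and Jensen's inequality show that the new mean satisfies $\bar w^2-(z'-y)\bar w\le(j+1)/2$. Therefore, for $1\le j\le4$,
\begin{equation}\label{der}
|\phi^{(j+1)}(y)|\le C\,r(y)\,|\phi^{(j)}(y)|,\qquad
r(y)=\begin{cases}Z,&y\le 2Z,\\ 1/y,&y>2Z.\end{cases}
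\end{equation}
Note that $r\le Z$, $yr\le2Z^2$ and $|z-y|r\le3Z^2$. We also have
\begin{equation}\label{aux}
\mu(z')\le CZ,\qquad y|z-y|\,\phi'\le CZ\phi .
\end{equation}
The first bound follows from (\ref{der}) and the eigenvalue equation at $y\to0$. The second follows from $y\phi'\le\phi$ if $y\le2Z$, and from $y(y-z')\phi'\le\mu(z')\phi$ otherwise.

Now set $y=n/M$ with $n\ge1$. The next value of $y$ is $m+X$, where $m=Ry/(1+y/M)$ and $X$ is a centred binomial variable divided by $M$. Since $NF=Mm\ge1/2$ and $F=m/(bM)$,
\[
EX^2=\frac mM+O\Big(\frac{m^2}{M^2}\Big),\quad |EX^3|\le\frac m{M^2},\quad
EX^8\le \frac{Cm^4}{M^4},\quad Ee^{-sX}\le e^{s^2m/2M}\ \ (s\ge0).
\]
We expand $\phi(m+X)$ to third order. As $r$ is nonincreasing and $r(y)\le CZ^{3/2}y^{-1/2}$, we have $\int_{m-x}^mr\le (x/m)\int_0^m r\le CZ^{3/2}x/\sqrt m$ for $0\le x\le m$. By (\ref{der}), the Taylor remainder is then at most
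\[
CX^4\,r(m)^3\,\phi'(m)\exp\big(CZ^{3/2}X_-/\sqrt m\big),\qquad X_-=\max(-X,0).
\]
The exponential has a bounded second moment because $Z^3\le M$. The Cauchy--Schwarz inequality thus gives
\begin{equation}\label{taylor}
P\phi(y)=\phi(m)+\frac{m\phi''(m)}{2M}+O\Big(\frac{Z^4\,m\phi'(m)}{M^2}\Big).
\end{equation}

To compare $\phi(m)$ with $\phi(y)$, we observe that $m$ is exactly the value at time $t_0=(\ln R)/z=[1+O(Z/M)]/M$ of the solution of $\dot y_t=y_t(z-y_t)$, $y_0=y$. (At $z=0$ we read $t_0=1/M$.) With $J=\int_0^{t_0}y_t\phi'(y_t)\,dt$, the eigenvalue equation yields
\begin{equation}\label{flow}
\phi(m)-\phi(y)=-\mu(z')\int_0^{t_0}\phi(y_t)\,dt+(z-z')J-\frac12\int_0^{t_0}y_t\phi''(y_t)\,dt .
\end{equation}
By (\ref{aux}), $\phi(y_t)=\phi(y)[1+O(Z/M)]$. By (\ref{der}), the time derivative of $y_t\phi''(y_t)$ is $O(Z^4y_t\phi'(y_t))$, so the last integral equals $t_0m\phi''(m)+O(Z^4J/M)$. Also by (\ref{der}), the time derivative of $\ln[y_t\phi'(y_t)]$ is $O(Z^3+y_t)$. This is $O(M)$ for $t\ge t_0/2$, since $y_t\le z/(1-e^{-zt})$, and so $J\ge c\,m\phi'(m)/M$. Adding (\ref{taylor}) and (\ref{flow}), we find for all $n\ge1$
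\begin{equation}\label{key}
P\phi-\phi=-\frac{\mu(z')}M\Big[1+O\Big(\frac ZM\Big)\Big]\phi+\Big[z-z'+O\Big(\frac{Z^4}M\Big)\Big]J .
\end{equation}

The last term has a definite sign if $z'=z\pm\delta$, where now $\delta=CZ^4/M$ with $C$ large. Hence (\ref{flux}) gives
\[
\mu(z+\delta)(1-CZ/M)\le M\kappa\le\mu(z-\delta)(1+CZ/M).
\]
To remove the shift, use the eigenfunction for $z'$ as a trial function in (\ref{mu}) at $z'-\delta$. The numerator decreases. By Jensen's inequality the denominator is multiplied by at least $e^{-2\delta\bar y}$, where $\bar y$ is the mean for the weight $y(\phi/y)^2e^{2z'y-y^2}$. As in the proof of (\ref{der}), $\bar y\le CZ$. Thus $\mu(z'-\delta)\le e^{CZ\delta}\mu(z')$, and since $\tau=[1+O(\kappa)]/\kappa$ we obtain
\begin{equation}\label{resII}
\tau=\frac{M}{\mu(z)}\Big[1+O\Big(\frac{(1+|z|)^5}{M}\Big)\Big]\qquad\big((1+|z|)^5\le M\big).
\end{equation}
This proves (\ref{ansatz}), with
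\begin{equation}\label{fa}
f_a(x)=\frac{1}{\sqrt{a-1}\;\mu\big(ax/\sqrt{a-1}\big)} .
\end{equation}

Next we consider the range $\ln M\le z\le\epsilon_0M$, in most of which the diffusion approximation fails. We put
\[
\Lambda=2z^2,\qquad \xi=\frac{n}{\epsilon M^2},
\]
so that the deterministic equilibrium is $\xi=1$ and $\Lambda\xi=2\epsilon n$. In this range any fixed power of $M$ or of $1/\epsilon$ is $e^{o(\Lambda)}$. The operator $P$ makes sense for real $n\in[0,N]$ and preserves monotonicity. It acts on exponentials by $Pe^{-\Lambda\xi\eta}=e^{-\Lambda H(\xi,\eta)}$, where
\begin{equation}\label{H}
e^{-\Lambda H(\xi,\eta)}=\Big[1-\frac{R(1-e^{-2\epsilon\eta})}{b}\,\frac{\epsilon\xi}{1+\epsilon\xi}\Big]^N .
\end{equation}
Since $N/\Lambda=b/2\epsilon^2$, the function $H$ does not depend on $N$. For $|\xi|,|\eta|\le4$ it is analytic in $\xi$, $\eta$, $\epsilon$ and $1/b$, and $H=\xi\eta[1+\epsilon k(\xi,\eta)]$ with
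\begin{equation}\label{k}
k=1-\xi-\eta+\epsilon\Big[\frac23\eta^2-(1-\xi)(\xi+\eta)+\frac{\xi\eta}b\Big]+O(\epsilon^2).
\end{equation}

The right side of (\ref{H}) is also a Laplace transform in $\xi$. For $0\le\eta\le2$, let $\eta'$ be $\epsilon/\Lambda$ times a sum of $N$ independent variables, each of which is standard exponential with probability $R(1-e^{-2\epsilon\eta})/b$ and zero otherwise. If $\hat P$ is the transition operator of the step $\eta\to\eta'$, then $\hat Pe^{-\Lambda\xi\eta}=e^{-\Lambda H(\xi,\eta)}$ as well. This is a Laplace analogue of the ancestral dualities for selection \cite{GCS}. By (\ref{flux}), the function $g(\eta)=\langle e^{-\Lambda\xi\eta}\rangle$ satisfies the exact equation
\begin{equation}\label{dual}
\hat Pg-g=\kappa(1-g).
\end{equation}
We shall construct nearly harmonic functions $G$ for $P$ and $\hat G$ for $\hat P$, show that $g$ is close to $\hat G$, and insert a truncation of $G$ in (\ref{flux}).

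The exponent of $G$ comes from an invariant curve of the area-preserving map generated by $H$. We construct it by the usual graph transform (see \cite{FS} for invariant curves of maps near the identity). Given a function $p$, define $\sigma(\xi)$, $\eta(\xi)$ and $\Gamma p$ by
\begin{equation}\label{graph}
\sigma=H_\eta(\xi,\eta),\qquad \eta=p(\sigma),\qquad \Gamma p(\xi)=H_\xi(\xi,\eta),
\end{equation}
where subscripts denote derivatives, and put
\[
S(\xi)=\int_0^\xi p,\qquad {\cal E}(\xi)=S(\xi)-S(\sigma)+\eta\sigma-H(\xi,\eta).
\]
The expression for ${\cal E}$ is stationary in $\sigma$ and $\eta$, so ${\cal E}'=p-\Gamma p$. Since ${\cal E}(0)=0$, a fixed point of $\Gamma$ has ${\cal E}=0$.

We first find polynomials $p^{[j]}=1-\xi+\epsilon p_1+\dots+\epsilon^jp_j$ with $p^{[j]}(1)=0$ and ${\cal E}=O(\epsilon^{j+2})$ on a neighbourhood of $|\xi|\le2$. Taylor expansion gives
\begin{equation}\label{E}
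{\cal E}=-\epsilon\,\xi p\,k(\xi,p)-\tfrac12p'\,(\sigma-\xi)^2+O(\epsilon^3),\qquad
\sigma=\xi-\epsilon\xi(1-\xi)+O(\epsilon^2),
\end{equation}
which settles $j=0$. For $p=p^{[j-1]}$ and $\xi=1$ we have $\eta=0$ and $\sigma=1$, so ${\cal E}(1)={\cal E}'(1)=0$. The coefficient of $\epsilon^{j+1}$ in ${\cal E}$ is therefore a polynomial of the form $-\xi(1-\xi)p_j$ with $p_j(1)=0$. By stationarity, adding $\epsilon^jp_j$ to $p$ changes ${\cal E}$ by $\epsilon^{j+1}\xi(1-\xi)p_j+O(\epsilon^{j+2})$, which completes the induction. We write $c_j=2\int_0^1p_j$. From (\ref{k}) and (\ref{E}),
\begin{equation}\label{c1}
p_1=(1-\xi)\Big[\Big(\frac1b-\frac76\Big)\xi-\frac13\Big],\qquad c_1=\frac1{3b}-\frac{13}{18}.
\end{equation}

To obtain an exact fixed point, consider holomorphic functions on the disc $|\xi|<0.95$ with the norm $\|h\|=\sup|(1-\xi)h(\xi)|$, and let $\|p-p^{[1]}\|\le\epsilon^{3/2}$. If $|\eta-(1-\xi)|\le\epsilon^{1/2}$, then
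\[
H_\eta=\xi\,[1-\epsilon(1-\xi)+O(\epsilon^{3/2})],\qquad\mbox{so}\qquad |H_\eta|\le(1-0.04\epsilon)|\xi| .
\]
At this point Cauchy's estimate gives $p'=-1+O(\epsilon^{1/2})$. Hence $\eta\mapsto p(H_\eta(\xi,\eta))$ is a contraction of that $\eta$-disc, and (\ref{graph}) has a unique holomorphic solution $\eta=1-\xi+O(\epsilon)$ there. Moreover,
\[
H_{\xi\eta}=1-\epsilon+O(\epsilon^2),\quad
\Delta:=1-p'(\sigma)H_{\eta\eta}=1-2\epsilon\xi+O(\epsilon^{3/2}),\quad
\frac{1-\xi}{1-\sigma}=1-\epsilon\xi+O(\epsilon^2).
\]
The derivative of $\Gamma$ sends $h$ to $H_{\xi\eta}\,h(\sigma)/\Delta$. Its norm is thus at most $\sup|1-\epsilon(1-\xi)|+O(\epsilon^{3/2})\le1-0.04\epsilon$. Since $\|\Gamma p^{[j]}-p^{[j]}\|=O(\epsilon^{j+2})$, the map $\Gamma$ sends the ball into itself. Its fixed point, denoted by $p$ from now on, is real on the real axis and satisfies
\begin{equation}\label{papprox}
p=p^{[j]}+O(\epsilon^{j+1})\qquad\mbox{for every }j.
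\end{equation}
For this $p$ Cauchy's estimate improves to $p'(\sigma)=-1+O(\epsilon)$, whence $\Delta^{-1/2}=[1+O(\epsilon^2|\xi|)](1-\sigma)/(1-\xi)$. The product over the iterates of $\sigma$ therefore converges and telescopes:
\begin{equation}\label{B}
B(\xi)=\prod_{i\ge0}\Delta(\sigma^i(\xi))^{-1/2}=\frac{1+O(\epsilon)}{1-\xi},\qquad B(\xi)=B(\sigma)\Delta(\xi)^{-1/2}.
\end{equation}

The contraction argument also applies with $\xi$ and $\eta$ exchanged, because the leading term of $k$ is symmetric. As approximate solutions we take the inverse functions $\hat p^{[j]}$ of the $p^{[j]}$. Indeed, given $\eta$, choose $\xi$ with $H_\eta(\xi,\eta)=\hat p^{[j]}(\eta)$. Then $H_\xi=\Gamma p^{[j]}(\xi)$, so $\xi=\hat p^{[j]}(H_\xi)+O(\epsilon^{j+2})$, and the exchanged equations hold up to $O(\epsilon^{j+2})$. This defines $\hat p=\hat p^{[j]}+O(\epsilon^{j+1})$, together with $\hat\sigma$, $\hat S$ and $\hat B$.

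We now define, for all $\xi\ge0$,
\begin{equation}\label{G}
G(\xi)=\int_{-0.92}^{0.92}W(u)\,e^{-\Lambda\xi p(u)}du,\qquad
W(u)=\sqrt{\frac{-\Lambda p'(u)}{2\pi}}\,B(u)\,e^{-\Lambda[S(u)-up(u)]}.
\end{equation}
We claim that for $0\le\xi\le0.9$
\begin{equation}\label{transport}
G=Be^{-\Lambda S}\,[1+O(1/\Lambda)],\qquad P(\chi G)=G\,[\chi(\sigma)+O(\epsilon\xi/\Lambda)],
\end{equation}
uniformly over functions $\chi$ on $[0,\infty)$ for which $\chi(0)$, $\chi'$ and $\chi''$ are bounded by a given constant.

To see this, replace $\xi p(u)$ in (\ref{G}) by $\xi p(u)+t\,p(u)k(\xi,p(u))$. The integral is $G$ at $t=0$ and $PG$ at $t=\epsilon\xi$. For $0\le t\le\epsilon$ its phase is $\xi-\xi^2/2+(u-\xi)^2/2$ up to a term that is $O(\epsilon)$ with its derivatives. Laplace's method with parameters therefore applies, and both the relative remainder and its $t$-derivative are $O(1/\Lambda)$. At $t=0$ the minimum is at $u=\xi$, with value $S(\xi)$ and curvature $-p'(\xi)$. At $t=\epsilon\xi$ it is at $u=\sigma$, with value $S(\xi)$ because ${\cal E}=0$, and curvature $-p'(\sigma)\Delta$. By (\ref{B}), both leading terms equal $B(\xi)e^{-\Lambda S(\xi)}$. The remainders differ by $O(\epsilon\xi/\Lambda)$, which proves the claim for $\chi=1$.

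For general $\chi$, note that the next value $\xi'$, when its law is reweighted by $e^{-\Lambda\xi'\eta}$, has mean $H_\eta$ and variance $-H_{\eta\eta}/\Lambda=O(\epsilon\xi/\Lambda)$. So $P(\chi G)$ is the integral for $PG$ with the extra factor $\chi(H_\eta(\xi,p(u)))+O(\epsilon\xi/\Lambda)$. Here $H_\eta(\xi,p(u))-\sigma$ is $\epsilon\xi$ times a uniformly smooth function of $u$ that vanishes at the minimum. That function and its square have Laplace averages $O(1/\Lambda)$, and (\ref{transport}) follows. The same proof gives $\hat G$ and the analogue of (\ref{transport}) for $\hat P$.

Three preliminary bounds now follow from (\ref{flux}), (\ref{transport}) and the inequality $\xi-\sigma\ge c\epsilon\xi$ on $[0,0.9]$. First take $v=(1+\xi)G$, for which $Pv\le v$ on $[0,0.9]$. Since $p(u)\ge0.07$ in (\ref{G}), we have $v'\le-c\Lambda v$. Monotonicity of $Pv$ then gives $Pv-v\le v(0.9)$ everywhere, while $v(0)-\langle v\rangle\ge c\epsilon$. As $S(\xi)=\xi-\xi^2/2+O(\epsilon)$,
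\begin{equation}\label{b1}
\kappa\le e^{-0.49\Lambda}.
\end{equation}
Second, take $v=\max(0.9-\xi,0)\,G$. Comparison with $(0.9-\xi)G$ gives $Pv-v\ge c\epsilon\xi G$ on $[0,0.9]$, and $Pv-v\ge0$ elsewhere. Hence
\begin{equation}\label{b2}
\langle\xi G\,{\bf 1}_{\xi\le0.9}\rangle\le C\kappa/\epsilon .
\end{equation}
Third, take $v=e^{-1.01\Lambda\xi}$. By the duality $H$ is concave in $\xi$, so $H(\xi,1.01)\le\xi H_\xi(0,1.01)\le(1.01-c\epsilon)\xi$ for all $\xi\ge0$. Thus $Pv-v\ge c\epsilon^2v$ for $n\ge1$. With (\ref{b1}) and Jensen's inequality this gives
\begin{equation}\label{b3}
g(1.01)\le C\kappa/\epsilon^2,\qquad g(0.9)\le g(1.01)^{0.9/1.01}\le e^{-0.43\Lambda}.
\end{equation}

We can now determine $g$. Let $v_\pm=(1\pm C_1\eta/\Lambda)\,\hat G(\eta)/\hat G(0)$. For a large constant $C_1$, the dual form of (\ref{transport}) gives
\[
\hat Pv_+\le v_+,\qquad \hat Pv_--v_-\ge c\epsilon\eta\,\hat G/\Lambda\qquad(0\le\eta\le0.9).
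\]
Since $(1-\kappa)\langle n\rangle=\langle NF\rangle\le RM^2$, we have $\langle\xi\rangle\le2/\epsilon$, and (\ref{dual}) gives $0\le\hat Pg-g\le2\kappa\Lambda\eta/\epsilon$. So $g-v_+$ is subharmonic for $\hat P$ on $[0,0.9]$. Also $g-v_-$ is superharmonic on $[0,0.8]$, by (\ref{b1}) and because $\hat G\ge e^{-0.485\Lambda}$ there. Both functions are bounded and vanish at $0$. The dual chain leaves $(0,0.9]$ almost surely, since its probability of jumping to $0$ is bounded below. Optional stopping and the monotonicity of $g$ and $\hat G$ yield $v_--\hat G(0.8)/\hat G(0)\le g\le v_++g(0.9)$ on $[0,0.8]$. The two additive errors are at most $e^{-0.43\Lambda}$, whereas $\hat S(0.6)=0.42+O(\epsilon)$. Therefore
\begin{equation}\label{g}
g(\eta)=\hat B(\eta)\,e^{-\Lambda\hat S(\eta)}\,[1+O(1/\Lambda)]\qquad(0\le\eta\le0.6).
\end{equation}
In particular, (\ref{b3}) gives the lower bound $\kappa\ge c\epsilon^2g(0.5)^{2.02}\ge e^{-\Lambda}$.

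It remains to evaluate $\kappa$. Fix once and for all a smooth nonincreasing function $\chi$ equal to $1$ on $[0,0.48]$ and to $0$ on $[0.52,\infty)$. Let $\omega(\xi)=\chi(\sigma(\xi))-\chi(\xi)$, extended by zero beyond $0.9$. It is nonnegative and supported in $[0.48,0.53]$, and both $\omega$ and $\omega'$ are $O(\epsilon)$. We take $v=\chi G$ in (\ref{flux}). For $\xi>0.9$ the mean number of masters in the next generation is at least $0.9\epsilon M^2$, so Chernoff's bound gives $Pv\le Ce^{-c\Lambda/\epsilon}\le e^{-2\Lambda}$. For $\xi\le0.9$ we use (\ref{transport}), whose error contributes $O(\kappa/\Lambda)$ by (\ref{b2}). Finally $v(0)=1+O(1/\Lambda)$, and $\langle v\rangle\le CM^2\kappa$ by (\ref{b2}). Hence
\begin{equation}\label{fluxG}
\kappa\,[1+O(1/\Lambda)]=\langle\omega G\rangle .
\end{equation}

On the support of $\omega$, restricting the integral (\ref{G}) to $I=[0.45,0.55]$ causes a relative error $O(e^{-c\Lambda})$. For $u\in I$ put $\eta=p(u)$, and let $\langle\cdot\rangle_\eta$ be the quasi-stationary average reweighted by $e^{-\Lambda\xi\eta}/g(\eta)$. Equation (\ref{g}) at the points $\eta$ and $\eta\pm\Lambda^{-1/2}$ shows that $\langle\exp[\pm\sqrt\Lambda\,(\xi-\hat p(\eta))]\rangle_\eta=O(1)$. Consequently
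\[
\langle\omega\rangle_\eta=\omega(\hat p(\eta))+O(\epsilon\Lambda^{-1/2}),\qquad
\langle\xi\,{\bf 1}_{\xi\le0.9}\rangle_\eta\ge c .
\]
The second estimate and (\ref{b2}) imply
\begin{equation}\label{b4}
\int_IW(u)\,g(p(u))\,du\le C\kappa/\epsilon .
\end{equation}
The first then turns (\ref{fluxG}) into $\kappa[1+O(\Lambda^{-1/2})]=\int_IW(u)\,g(p(u))\,\omega(\hat p(p(u)))\,du$. Substituting (\ref{g}), we arrive at
\begin{equation}\label{resIII}
\frac1\tau=\frac{\epsilon z}{\sqrt\pi}\int_IA(u)\,e^{-2z^2\Psi(u)}du\;\Big[1+O\Big(\frac1z\Big)\Big]\qquad(\ln M\le z\le\epsilon_0M),
\end{equation}
where the functions
\begin{align}
\Psi(u)&=S(u)+\hat S(p(u))-up(u),\\
A(u)&=\epsilon^{-1}\,\omega(\hat p(p(u)))\,B(u)\,\hat B(p(u))\sqrt{-p'(u)}
\end{align}
depend on $a$ and $Q$ but not on $N$. By (\ref{B}), $A=-\chi'+O(\epsilon)$. If $p$ and $\hat p$ are replaced by the mutually inverse functions $p^{[j]}$ and $\hat p^{[j]}$, then $\Psi(u)$ becomes the area $\int_0^1p^{[j]}$ for every $u$. Hence, by (\ref{papprox}) and its dual,
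\begin{equation}\label{series}
\int_IA=1+O(\epsilon),\qquad 2\Psi(u)=1+c_1\epsilon+\dots+c_j\epsilon^j+O(\epsilon^{j+1}).
\end{equation}

The three regimes overlap. Comparing (\ref{resII}) with (\ref{resI}) and (\ref{resIII}) for $M$ of order $|z|^7$ gives
\[
\mu(z)=|z|\,[1+O(z^{-2})]\quad(z\to-\infty),\qquad
\mu(z)=\frac{z^2e^{-z^2}}{\sqrt\pi}\,[1+O(z^{-1})]\quad(z\to\infty).
\]
We use (\ref{resII}) for $|z|\le M^{1/6}$ and the other two results elsewhere. In summary, we have proved that for every $a_0>1$ there is $\epsilon_0>0$ such that, as $M\to\infty$, uniformly in $a\ge a_0$ and $0<Q\le(1+\epsilon_0)Q_c$,
\begin{equation}\label{main}
\tau=\frac{z}{\mu(z)\,K\ln (Qa)}\,\big[1+O(M^{-1/6})\big],
\end{equation}
where $z/\ln(Qa)$ is read as $M$ at $Q=Q_c$, and
\[
K=1\quad(Q\le Q_c),\qquad
K=\frac{\epsilon}{\ln(Qa)}\int_IA(u)\,e^{z^2[1-2\Psi(u)]}du\quad(Q>Q_c).
\]

This formula determines how far the scaling law extends. For $0\le\epsilon\le\epsilon_0$, Eqs.\ (\ref{series}) and (\ref{main}) give
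\begin{equation}\label{allorders}
\ln\frac{\tau\,\mu(z)}{M}=z^2\,(c_1\epsilon+\dots+c_j\epsilon^j)+O\big(z^2\epsilon^{j+1}+\epsilon+M^{-1/6}\big).
\end{equation}
For fixed $a$ and any $\alpha>0$, finitely many of the $c_j$ therefore give $\tau$ with vanishing relative error throughout $0\le Q-Q_c\le N^{-\alpha}$. By (\ref{c1}), $c_1$ vanishes only at $a=19/13$. For any other fixed $a$, as $N\to\infty$ and $Q\to Q_c$, the law (\ref{ansatz}) with (\ref{fa}) is asymptotically exact if and only if $N^{1/3}\max(Q-Q_c,0)\to0$. At $Q-Q_c=xN^{-1/3}$ with $x>0$, it must be multiplied by
\begin{equation}
\exp\Big[\frac{(19-13a)\,a^3x^3}{18\,(a-1)^2}\Big].
\end{equation}
For comparison, expanding the diffusion exponent of \cite{BS} gives $1/3$ in place of $13/18$ in $c_1$, so that approximation also ceases to be exact on this scale.

At fixed $a$ and fixed $Q\in(Q_c,(1+\epsilon_0)Q_c]$, we may apply Laplace's method to (\ref{resIII}). The function $\Psi$ is analytic. If it is constant, set $d=\infty$. Otherwise let $d$ be the highest order of a zero of $\Psi-\min_I\Psi$ in $I$. Equations (\ref{b4}) and (\ref{resIII}) give $\int_Ie^{-\Lambda\Psi}\le C\int_IAe^{-\Lambda\Psi}$ for all large $N$, so $A>0$ at one of the zeros of order $d$. That zero is interior to $I$, and hence $d$ is even. In both cases there is a constant $0<C(a,Q)<\infty$ such that
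\begin{equation}\label{prefactor}
\tau= C(a,Q)\,N^{1/d-1/2}\,e^{N\psi}\,[1+o(1)],\qquad
\psi=\frac{2(Qa-1)^2}{a-1}\,\min_I\Psi .
\end{equation}
We have not determined $d$. It depends on how the graph of $p$ meets that of the inverse of $\hat p$, and these curves agree to all orders in $\epsilon$. Formula (\ref{main}) holds whatever its value.

The uniformity in $a$ also accounts for the behaviour at strong selection. The expansion parameter is $M^{-1}=[(a-1)/N]^{1/2}$, so the condition $N\gg a$ suggested in \cite{CF} is sufficient for scaling. The critical region has width $1/(aM)$ in $Q$. This is of order $N^{-1/2}$ at fixed $a$, and it approaches the width $1/N$ found in \cite{CF} for $a=\infty$ as $a$ approaches the order of $N$.

In conclusion, the scaling functions for all values of the selective advantage are rescalings of the single function $1/\mu$ defined by (\ref{mu}), and (\ref{main}) joins this scaling form to the deterministic regime on one side and to the metastable regime on the other. The proof covers a neighbourhood of the threshold that does not shrink with $N$, although we have not computed $\epsilon_0$. The prefactor for $Q$ far above $Q_c$, and the effect of back mutations in strings of finite length, remain open.

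\end{document}
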